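\documentclass[10pt,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}{\,\mathrm{P}\!\!\int_0^1}
\newcommand{\Kp}{\mathcal K}
\newcommand{\E}{\mathrm E}
\newcommand{\B}{\mathrm B}

\begin{document}
\title{Quantum critical dynamics of the dissipative Ginzburg--Landau model\\ in the three-loop approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature transition of the $n$-component Ginzburg--Landau model with Ohmic dissipation is studied in $d=2-\varepsilon$ dimensions. Its critical exponents have been known to order $\varepsilon^2$. We calculate all three-loop counterterms analytically and obtain the exponents to order $\varepsilon^3$ for every $n$. The coefficients are expressed through standard constants and one explicit convergent series. For $n=1$ the correlation radius $r_c\propto|g-g_c|^{-\nu}$ and the relaxation time $\tau\propto r_c^z$ have the exponents $\nu=1/2+\varepsilon/12+0.0499\varepsilon^2-0.0181\varepsilon^3$ and $z=2-0.0197\varepsilon^2-0.0223\varepsilon^3$. An extrapolation to the one-dimensional system gives $\nu\approx0.639$.
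\end{abstract}

\maketitle

\section{Introduction}

We study the quantum phase transition of a Bose field with $n$ components coupled to an Ohmic bath. The model goes back to Hertz \cite{Hertz}, and its upper critical dimension is $d_c^+=2$. In one dimension it describes the dissipative Ising chain ($n=1$), the superconductor--metal transition in a wire ($n=2$) and dissipative antiferromagnetic chains ($n=3$).

Vasin \cite{Vasin} treated the case $n=1$ in the Keldysh technique. In the one-loop approximation he found $\nu=0.6$ for $d=1$ and proposed $\tau\propto-\ln|g-g_c|/(g-g_c)$, where $g$ is the control parameter. More is known from the imaginary-time formulation. The damping term needs no counterterm, so that $z=2-\eta$ to all orders \cite{Gamba,Pankov}. Pankov et al.\ \cite{Pankov} calculated $\eta$ to order $\varepsilon^2$, and Sachdev, Werner and Troyer \cite{SWT} calculated $\nu$ to the same order. The first $1/n$ corrections in $d=1$ \cite{DRS} and Monte Carlo estimates \cite{Werner,SWT,WW} are also available. To our knowledge the $\varepsilon$ expansion has not been taken further. The recent work \cite{WW}, which extends it to surface exponents, still quotes order $\varepsilon^2$ for the bulk.

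In this paper we obtain the order $\varepsilon^3$. The obstacle is that the propagator $1/(k^2+|\omega|)$ is neither isotropic nor analytic, so the known multi-loop integrals cannot be used. We reduce every three-loop graph except the tetrahedron to a single integral of a product of two one-loop functions. The tetrahedron is reduced to a series whose terms obey a simple recurrence. We work throughout in renormalized perturbation theory.

\section{From the Keldysh technique to the renormalized Euclidean theory}

For a field coupled to an Ohmic bath, the free Keldysh action is fixed by
\begin{gather*}
[G^{R,A}]^{-1}=k^2+\mu\mp i\gamma\omega ,\qquad G^K\propto\coth(\omega/2T)\,(G^R-G^A),
\end{gather*}
where $\mu\propto g-g_c$ and $\gamma$ is the kinetic coefficient. In equilibrium the second relation holds for the full Green functions too, and $G^R$ is the analytic continuation of the Matsubara function \cite{Kamenev}. At $T=0$ it is therefore enough to renormalize the Euclidean action
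\begin{gather}
S=\frac12\int\frac{d^dk\,d\omega}{(2\pi)^{d+1}}\left(\gamma|\omega|+Zk^2+Z_\mu\mu\right)|\phi|^2+\frac{Z_vv}{4!}\int d^dx\,dt\,(\phi^2)^2 .
\end{gather}
The canonical dimensions of $k,\omega,\mu,\gamma,v$ are $1,2,2,0,\varepsilon$. The counterterms are local, so there is none proportional to $|\omega|$ \cite{Gamba,Pankov}. We use dimensional regularization with minimal subtraction.

Rescaling $\omega$ shows that the expansion parameter is $v/\gamma$, and we put $\gamma=1$ inside the graphs. Let
\begin{gather*}
\delta=\varepsilon/2,\quad h=2-\delta,\quad q=({\bf k},\omega),\quad K=k^2+|\omega|,\quad G=1/K,\quad p=k^2/K,\quad y=1-p .
\end{gather*}
We normalize the loop integral as
\begin{gather}
\int_qf\equiv\Gamma(h)\int\frac{d^dk\,d\omega}{2\pi^{d/2}}\,f=\int_0^\infty dK\,K^{1-\delta}\av f,\qquad \av f=(1-\delta)\int_0^1dp\,p^{-\delta}f .
\label{measure}
\end{gather}
The average also runs over the direction of ${\bf k}$ and the sign of $\omega$. We write $\av{f;f'}=\av{ff'}-\av f\av{f'}$, and a star denotes convolution with the measure (\ref{measure}). The dimensionless coupling at the momentum scale $k_0$ is
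\begin{gather*}
u=\frac{vk_0^{-\varepsilon}}{3\pi(4\pi)^{d/2}\Gamma(h)\gamma}.
\end{gather*}

The bare parameters are $\gamma/Z$, $\mu Z_\mu/Z$ and $vZ_v/Z^2$, so the bare coupling is $k_0^\varepsilon uZ_v/Z$. At fixed bare parameters define $\eta=d\ln Z/d\ln k_0$ and $\eta_{v,\mu}=-d\ln Z_{v,\mu}/d\ln k_0$. Then
\begin{gather}
\beta(u)=\frac{du}{d\ln k_0}=u(-\varepsilon+\eta_v+\eta).
\label{beta}
\end{gather}
At the fixed point $u_*$ one has $\gamma\propto k_0^{\eta}$ and $\mu\propto k_0^{\eta+\eta_\mu}$. The correlation radius follows from $\mu\sim k_0^2=r_c^{-2}$. The relaxation time, that is the inverse frequency scale of $G^R$, is $\tau\sim\gamma/k_0^2$. Hence
\begin{gather}
1/\nu=2-\eta-\eta_\mu,\qquad z=2-\eta,\qquad \tau\propto|g-g_c|^{-z\nu}.
\label{exps}
\end{gather}
The exponent of the leading correction to scaling is $\Omega=\beta'(u_*)$.

Let $\Pi=G*G$. The graphs that we need for $Z_v$ and $Z_\mu$ are listed in the table, where $L$ is the number of loops and
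\begin{gather*}
N=n+8,\qquad P=3n^2+22n+56,\qquad Q=n^2+20n+60 .
\end{gather*}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
graph & $L$ & integral & weight $W^v$ & weight $W^\mu$\\ \hline
$\Pi$ & 1 & $\int_qG^2$ & $N/2$ & $(n+2)/2$\\
$V$ & 2 & $\int_qG^2\Pi$ & $5n+22$ & $3(n+2)/2$\\
1 & 3 & $\int_qG^3\,(G*\Pi)$ & $(n+2)N/2$ & $(n+2)^2/2$\\
2 & 3 & $\int_qG^2\Pi^2$ & $(P+Q)/2$ & $(n+2)N/4$\\
3 & 3 & $\int_qG^2\,(G^2*\Pi)$ & $P/4$ & $3(n+2)^2/4$\\
4 & 3 & $\int_qG^2\,[G*(G\Pi)]$ & $2Q$ & $(n+2)N$\\
5 & 3 & tetrahedron & $5n+22$ & $0$\\ \hline
\end{tabular}
\end{center}
The weights are the usual symmetry and $O(n)$ factors \cite{KSF} multiplied by $3^L$. They do not depend on the propagator. Row 2 combines two vertex graphs with the same integral.

Denote by $C_i$ the pole part of graph $i$ after its subdivergences are subtracted. Its contribution to $Z_{v,\mu}$ is $-(-u)^LW_i^{v,\mu}C_i$. Graphs that separate at a vertex give products of poles and have no simple pole, so they are omitted from the table. Let $k^2C_S$ and $k^2C_6$ be the corresponding pole parts of the self-energy graphs $G*\Pi$ and $G*\Pi^2$. Then
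\begin{gather}
Z=1+\tfrac12(n+2)u^2C_S-\tfrac14(n+2)Nu^3C_6,\qquad
\eta=-2u\partial_uZ^{(1)},\qquad \eta_{v,\mu}=2u\partial_uZ^{(1)}_{v,\mu},
\label{simple}
\end{gather}
where the superscript marks the coefficient of $1/\delta$.

\section{Three-loop counterterms of the $d=2-\varepsilon$ Ginzburg--Landau model}

Below $\zeta_k=\zeta(k)$, and $H_x=\psi(x+1)-\psi(1)$ is the harmonic number.

\subsection{One-loop functions}

We introduce Schwinger parameters and use
\begin{gather*}
\frac12\int d\omega'\,e^{-s|\omega'|-s'|\omega-\omega'|}=\frac{se^{-s'|\omega|}-s'e^{-s|\omega|}}{s^2-s'^2}.
\end{gather*}
Integration over the momentum and over $s+s'$ gives $G*G^\lambda=K^{-\sigma}\ell_\lambda(p)$, where $\sigma=\lambda-1+\delta$ and
\begin{gather}
\ell_\lambda(p)=\frac{\Gamma(h)\Gamma(\sigma)}{\Gamma(\lambda)}\pv dx\,\frac{1-x}{1-2x}\,\frac{x^{\lambda-1}+(1-x)^{\lambda-1}}{[x(1-xp)]^{\sigma}} .
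\label{ell}
\end{gather}
Here P is the principal value at $x=1/2$. Up to terms independent of $p$ and terms $O(\delta)$, and for any fixed $j$,
\begin{gather}
\ell_1\simeq b,\qquad \ell_{2+j\delta}\simeq c,\qquad \ell_{3-3\delta}\simeq\Big(\frac1{2\delta}-\frac14\Big)p+e,
\label{bce}\\
c=\pv\frac{p(1-x)\,dx}{(1-2x)(1-xp)}=-\frac{y\ln y}{1+y},\qquad b'=\frac{2c}{p^2}-\frac1p,\qquad e=\Big(y-\frac12\Big)\ln y+c',
\label{cdef}
\end{gather}
where the prime is $d/dp$. The first two relations in (\ref{bce}) follow by letting $\delta\to0$ in $\ell_\lambda(p)-\ell_\lambda(0)$. In the third, the term linear in $p$ diverges at $x=0$. Its singular part gives $\Gamma(h)\Gamma(\sigma+1)p/[2\delta\,\Gamma(\lambda)]=(1+\delta/2)p/2\delta+O(\delta)$. The remainder at $\delta=0$ is
\begin{gather*}
\frac12\pv dx\left\{\Big[\frac{1-x}{x^2}+\frac{2(1-x)}{1-2x}\Big]\Big[\frac1{(1-xp)^2}-1\Big]-\frac{2p}x\right\}=e-\frac{p+1}2 .
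\end{gather*}

We fix the constant in $b$ by $b=0$ at $p=1$:
\begin{gather*}
b=\frac{y\ln y}{1-y}+X(y),\qquad X(y)=-\int_0^y\frac{\ln t\,dt}{1-t^2},\qquad X(1)=\tfrac34\zeta_2 .
\end{gather*}
Averages of $b$, $c$ and $e$ are needed only at $\delta=0$, where they are plain integrals over $0<p<1$. We remove $b$ by partial integration and use $\int_0^1y^{m-1}\ln^ky\,dy=(-1)^kk!/m^{k+1}$. This gives
\begin{equation}
\begin{gathered}
\av b=\av c=1-\tfrac12\zeta_2,\qquad \av{c^2}=2+\zeta_2-3\zeta_3,\qquad \av{(2p-1)b}=\tfrac32\zeta_2-\tfrac52,\\
I_0\equiv\av{b\ln y}=-2-\tfrac12\zeta_2+\tfrac94\zeta_3,\\
\av{b;e}=-\av{(c+\tfrac12py\ln y-\tfrac14py)\,b'}=-\tfrac{11}4-\tfrac78\zeta_2+\tfrac72\zeta_3 .
\end{gathered}
\label{av1}
\end{equation}
Two further integrals are required:
\begin{align*}
I_1&\equiv\Big\langle\frac{b\ln y}{1-y^2}\Big\rangle=\int_0^1\frac{y\ln^2y\,dy}{(1-y)^2(1+y)}-\frac{X(1)^2}2=\zeta_2-\tfrac78\zeta_3-\tfrac{45}{64}\zeta_4,\\
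I_2&\equiv\Big\langle\frac{b\ln y}{1+y}\Big\rangle=\frac{\zeta_3}4-\frac{\zeta_2^2}{16}-\frac12\int_{0<t<y<1}\frac{\ln t\,\ln y\,dt\,dy}{(1-t)(1+y)}=\tfrac14\zeta_3-\tfrac14\zeta_4+U .
\end{align*}
In $I_2$ the double integral, expanded in $t$ and $y$, equals $-\sum_{j>m\ge1}(-1)^{j+m}(j^{-2}m^{-2}+2j^{-3}m^{-1})=\frac3{16}\zeta_4-2U$. The constant $U$ is the known alternating sum \cite{Broadhurst}
\begin{gather*}
U=\sum_{j>m\ge1}\frac{(-1)^{j+m}}{j^3m}=\tfrac12\zeta_4+\tfrac12\zeta_2\ln^22-\tfrac1{12}\ln^42-2\,\mathrm{Li}_4(\tfrac12)\approx-0.117876 .
\end{gather*}
With the help of (\ref{cdef}) we then find
\begin{equation}
\begin{aligned}
\av{bc}&=I_2-I_0=2+\tfrac12\zeta_2-2\zeta_3-\tfrac14\zeta_4+U,\\
\av{b^2}&=-2\av{pbb'}=2\av b+4(I_1-I_2)=2+3\zeta_2-\tfrac92\zeta_3-\tfrac{29}{16}\zeta_4-4U,\\
\av{(2p-1)b^2}&=2\av{pybb'}=4(I_0-I_1)-2\av{yb}=-\tfrac{23}2-4\zeta_2+\tfrac{25}2\zeta_3+\tfrac{45}{16}\zeta_4 .
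\end{aligned}
\label{av2}
\end{equation}

\subsection{Two-loop averages}

The reduction rests on the following identity. For $F=K^{-\alpha}f(p)$ one has, at $K=1$,
\begin{gather}
\av{G*F}=\av{f\,\ell_{2h-1-\alpha}} .
\label{glue}
\end{gather}
Indeed, the left side is $\int dK'K'^{\,h-1-\alpha}\av{\av{G(q-q')f(p')}}$, with averages over both $q$ and $q'$. Rescaling both arguments so that $q'$ lies on the unit shell turns it into $\int dK\,K^{\alpha-h}\av{\av{G(q-q')f(p')}}$, which is the right side. The integrals converge for $h-1<\alpha<h$, and other values of $\alpha$ follow by analytic continuation. This is an anisotropic form of the gluing argument of Chetyrkin and Tkachov \cite{CT}.

Put $\theta(\lambda)=\av{\ell_\lambda}$. By (\ref{glue}), $\theta(\lambda)=\theta(2h-1-\lambda)$. This quantity is the coefficient of $\int dK/K$ in the two-loop vacuum graph whose lines have the powers $(\lambda_1,\lambda_2,\lambda_3)=(1,\lambda,2h-1-\lambda)$. In Schwinger parameters its momentum integrals give $(s_1s_2+s_1s_3+s_2s_3)^{\delta-1}$. Its frequency integrals give $\frac12\sum_k[(s_i+s_k)(s_j+s_k)]^{-1}$, where $\{i,j,k\}=\{1,2,3\}$. In the $k$th term we set $s_k=1$, $t_i=1/(1+s_i)$ and $\alpha_i=h-\lambda_i$, and obtain
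\begin{gather}
\frac{\Gamma(h)^2}{2\Gamma(\lambda_1)\Gamma(\lambda_2)\Gamma(\lambda_3)}\int_0^1\!\!\int_0^1(1-t_it_j)^{\delta-1}\prod_{l=i,j}t_l^{\alpha_l-1}(1-t_l)^{\lambda_l-1}dt_l .
\label{tint}
\end{gather}
Expansion in $t_it_j$ gives, with $\B$ the Euler beta function,
\begin{gather*}
\theta(\lambda)=\frac12\sum_{i<j}\Theta(\alpha_i,\alpha_j),\qquad
\Theta(\alpha,\alpha')=\B(\alpha,\alpha')\sum_{m\ge0}\frac{(\alpha)_m(\alpha')_m}{m!\,(h)_m}\,\frac{h-1}{m+h-1}.
\end{gather*}

For $\lambda=1+j\delta$ the $\alpha_i$ are $1-\delta$, $1-x$ and $x$, where $x=(1+j)\delta$. Let $x'$ stand for $\delta$ or $x$. To first order in $\delta$,
\begin{align*}
\Theta(1-x',x)&=\frac1x+\zeta_2x'+\sum_{m\ge1}\frac{1+xH_{m-1}-x'H_m+\delta\,[H_m-2m/(m+1)]}{m(m+1)^2}\\
&=\frac1x+2-\zeta_2+x(3-\zeta_2-\zeta_3)+x'\zeta_3+\delta(2+\zeta_2-3\zeta_3),\\
\Theta(1-\delta,1-x)&=\sum_{m\ge0}\frac{1+x(1-H_m)+\delta\,[1-2m/(m+1)]}{(m+1)^2}=\zeta_2+x(\zeta_2-\zeta_3)+\delta(2\zeta_3-\zeta_2).
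\end{align*}
We used partial fractions together with $\sum H_m/(m+1)^2=\zeta_3$ and $\sum H_m/[m(m+1)]=\zeta_2$. Thus
\begin{equation}
\begin{gathered}
\theta(1+j\delta)=\theta(2-(2+j)\delta)=\frac1{(1+j)\delta}+A+(A_0+jA_1)\delta+O(\delta^2),\\
A=2-\tfrac12\zeta_2,\qquad A_0=5-\tfrac52\zeta_3,\qquad A_1=3-\tfrac12\zeta_2-\zeta_3 .
\end{gathered}
\label{theta}
\end{equation}

We also need $\av{y;\ell_1}$. A factor $y$ on line 3 acts on the frequency integral as $-(s_3/\lambda_3)\partial/\partial s_3$. It multiplies the integrand of (\ref{tint}) by $(t_1+t_2)/\lambda_3$ if $k=3$, and by $(1-t_3)/\lambda_3$ otherwise. The $m$th term of $\Theta$ is therefore multiplied by $(1+2m/\lambda_3)/(m+h)$ or by $1/(m+h)$. Subtracting $\av y\theta(1)=\theta(1)/h$ we get, to first order,
\begin{gather*}
-h\av{y;\ell_1}=\sum_{m\ge1}\frac{(1-\delta)^2\,[1+\delta H_{m-1}-\frac m2(1+3\delta-\delta H_m)]}{(m+1-\delta)^2(m+2-\delta)}
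=\tfrac32\zeta_2-\tfrac52+\delta\left(\tfrac72\zeta_3-\zeta_2-\tfrac52\right).
\end{gather*}
Define $w=4p/d-1$, for which $\av w=\delta/h$. The last result reads
\begin{gather}
\av{w;\ell_1}=\tfrac12(1-a)+a_1\delta+O(\delta^2),\qquad a=6-3\zeta_2,\qquad a_1=-\tfrac{25}4+\tfrac54\zeta_2+\tfrac72\zeta_3 .
\label{wl}
\end{gather}

Finally, (\ref{ell}) with $\lambda=\delta$ gives
\begin{gather*}
\ell_\delta=-\frac{1+\delta}2\left\{\frac p2+\delta\pv dx\,\frac{1-xp}{1-2x}\big[x\ln(1-x)-(1+x)\ln x-2\ln(1-xp)\big]\right\}+O(\delta^2).
\end{gather*}
We average the integral over $p$ and replace $x$ by $1-x$ in the terms with $\ln(1-x)$. It becomes
\begin{gather*}
\frac14-\pv dx\,\ln x\Big[\frac{1+x}2+\frac2{1-2x}-\frac1{1-x}\Big]=\frac78+\frac{\zeta_2}2 .
\end{gather*}
Since $\av p=(1-\delta)/h$, we obtain
\begin{gather}
\theta(3-3\delta)=\theta(\delta)=-\tfrac18-\tfrac14(2+\zeta_2)\delta+O(\delta^2).
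\label{theta3}
\end{gather}

\subsection{Graphs with subdivergences}

The counterterm of a logarithmically divergent graph does not depend on the external momenta or on the infrared regulator \cite{Vladimirov}. We set the external momenta to zero and restrict the last integration to $K>1$, so that $\int_qK^{-2-j\delta}f(p)=\av f/[(j+1)\delta]$. In a self-energy graph we route the external momentum through the single line $G$. The coefficient of $k^2$ is then obtained by replacing this line with $\nabla_k^2G/2d=wG^2$.

Let $\Kp$ take the pole part. At one and two loops,
\begin{gather*}
C_\Pi=\frac1\delta,\qquad C_V=\Kp\Big[\frac{\theta(1)}{2\delta}-\frac1{\delta^2}\Big]=-\frac1{2\delta^2}+\frac A{2\delta},\qquad
C_S=\Kp\Big[\frac{\av{w\ell_1}}{2\delta}-\frac{\av w}{\delta^2}\Big]=-\frac a{4\delta}.
\end{gather*}

In graphs 2 and 6 the subtractions replace each $\Pi$ by $\Pi-1/\delta$. Graph 4 contains one subgraph $\Pi$ and one subgraph $V$. In graph 1 only the self-energy is subtracted, because contracting a bubble leaves a massless tadpole. We apply (\ref{glue}) with $F=\Pi$ in graph 1 and with $F=G\Pi$ in graph 4. Writing the simple pole of $C_i$ as $r_i/3\delta$, we have
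\begin{equation}
\begin{aligned}
C_1&=\Kp\Big[\frac{\av{\ell_1\ell_{3-3\delta}}}{3\delta}-\frac{C_S\av p}\delta\Big]=\frac a{12\delta^2}+\frac{r_1}{3\delta},\\
C_2&=\Kp\Big[\frac{\av{\ell_1^2}}{3\delta}-\frac{\theta(1)}{\delta^2}+\frac1{\delta^3}\Big]=\frac1{3\delta^3}-\frac A{3\delta^2}+\frac{r_2}{3\delta},\\
C_4&=\Kp\Big[\frac{\av{\ell_1\ell_{2-3\delta}}}{3\delta}-\frac{\theta(1)}{2\delta^2}-\frac{C_V}\delta\Big]=\frac1{6\delta^3}-\frac A{2\delta^2}+\frac{r_4}{3\delta},\\
C_6&=\Kp\Big[\frac{\av{w\ell_1^2}}{3\delta}-\frac{\av{w\ell_1}}{\delta^2}+\frac{\av w}{\delta^3}\Big]=\frac a{6\delta^2}+\frac{r_6}{3\delta}.
\end{aligned}
\label{C}
\end{equation}

In graph 3 both factors $G^2$ need a cutoff, $K_1>1$ and $K_2>1$. The average of $\Pi(q_1+q_2)$ over the two shells has the form $K_>^{-\delta}\varphi(K_</K_>)$. Here $\varphi(0)=\theta(1)$, and $\varphi(t)-\varphi(0)$ has no pole in $\delta$. Let $Y=\int_0^1[\varphi(t)-\varphi(0)]\,dt/t$ at $\delta=0$. The graph equals
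\begin{gather*}
\frac2{3\delta}\int_0^1t^{2\delta-1}\varphi(t)\,dt=\frac{\theta(1)}{3\delta^2}+\frac{2Y}{3\delta}+O(1).
\end{gather*}
The same constant $Y$ appears in a convergent integral to which (\ref{glue}) applies:
\begin{gather*}
\av{\ell_{2-3\delta/2}^2}=\av{G^{2-3\delta/2}*\Pi}=2\int_0^1t^{\delta/2-1}\varphi(t)\,dt=\frac{4\theta(1)}\delta+2Y+O(\delta).
\end{gather*}
Equation (\ref{theta}) with $j=-1/2$ now gives $2Y=A^2-2A_1+\av{c;c}$. After one subgraph $\Pi$ and two subgraphs $V$ are subtracted,
\begin{gather}
C_3=\Kp\Big[\frac{\theta(1)}{3\delta^2}+\frac{2Y}{3\delta}-\frac1{\delta^3}-\frac{2C_V}\delta\Big]=\frac1{3\delta^3}-\frac{2A}{3\delta^2}+\frac{r_3}{3\delta}.
\label{C3}
\end{gather}

To read off the residues we write $\av{\ell_\lambda\ell_{\lambda'}}=\theta(\lambda)\theta(\lambda')+\av{\ell_\lambda;\ell_{\lambda'}}$. For $C_6$ we also use $\av{w;\ell_1^2}=2\theta(1)\av{w;\ell_1}+\av{(2p-1)(b-\av b)^2}+O(\delta)$. Equations (\ref{bce}), (\ref{av1}), (\ref{av2}) and (\ref{theta})--(\ref{theta3}) then give
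\begin{equation}
\begin{aligned}
r_1&=\av{b;e}+\tfrac14(a_1-\zeta_2)-\tfrac18A-\tfrac{11}{16}=-\tfrac{21}4-\tfrac34\zeta_2+\tfrac{35}8\zeta_3\approx-1.22470,\\
r_2&=A^2-A_0+\av{b;b}=2\zeta_2-2\zeta_3-\tfrac{29}{16}\zeta_4-4U\approx-0.60445,\\
r_3&=A^2+A_0-2A_1+\av{c;c}=4+\zeta_2-\tfrac72\zeta_3\approx1.43773,\\
r_4&=A^2+A_1+\av{b;c}=8-\zeta_2-3\zeta_3-\tfrac14\zeta_4+U\approx2.36044,\\
r_6&=\tfrac14-A(a-\tfrac12)-a_1+\av{(2p-1)(b-\av b)^2}=-11-2\zeta_2+9\zeta_3+\tfrac{45}{16}\zeta_4\approx-0.42732 .
\end{aligned}
\label{r}
\end{equation}

\subsection{The tetrahedron}

This graph has no subdivergences. Hence $C_5=r_5/3\delta$, where $r_5$ is the coefficient of $\int dK/K$ at $d=2$. Write the six line momenta as $q_i-q_j$ with $1\le i<j\le4$, and let $s_{ij}$ be their Schwinger parameters. The 24 orderings of the frequencies $\omega_i$ contribute equally.

For $\omega_1<\dots<\omega_4$ we take $q_{i+1}-q_i$ as loop variables. The Gaussian form has the symmetric $3\times3$ matrix $M_{ij}=\sum_{i'\le i,\,j'>j}s_{i'j'}$ ($i\le j$). The momentum integrals give $1/\det M$, and the frequency integrals give $1/(8M_{11}M_{22}M_{33})$. The map from $s$ to $M$ has unit Jacobian. Fixing the scale by $M_{22}=1$, we get
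\begin{gather*}
r_5=3J,\qquad J=\int\frac{d^5M}{M_{11}M_{33}\det M}.
\end{gather*}
The domain $s_{ij}>0$ is $0<M_{13}<M_{12}<M_{11}$, $M_{13}<M_{23}<M_{33}$, $M_{12}+M_{23}<1+M_{13}$. We substitute
\begin{gather*}
M_{12}=\frac1{1+t_1},\qquad M_{23}=\frac1{1+t_2},\qquad M_{13}=(1-\rho)M_{12}M_{23},\\
M_{11}=M_{12}^2\Big(1+\frac{t_1}{x_1}\Big),\qquad M_{33}=M_{23}^2\Big(1+\frac{t_2}{x_2}\Big).
\end{gather*}
Then $\det M=M_{12}^2M_{23}^2\,[t_1t_2/(x_1x_2)-\rho^2]$, and
\begin{gather}
J=\prod_{i=1,2}\int_0^\infty\! dt_i\int_0^1\!\frac{dx_i}{(1+t_i)(t_i+x_i)}\int_{-\min(t_1,t_2)}^{\min(1,t_1t_2)}\frac{d\rho}{1-\rho^2x_1x_2/(t_1t_2)}.
\label{J1}
\end{gather}

We expand the last factor in a geometric series, all of whose terms are positive. With $\kappa=m+\frac12$, the integral of the $m$th term over $\rho$ is
\begin{gather*}
(x_1x_2)^m\sqrt{t_1t_2}\;\frac{e^{-\kappa|\ln t_1t_2|}+e^{-\kappa|\ln(t_1/t_2)|}}{2\kappa}
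=(x_1x_2)^m\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{t_1^s\,(t_2^s+t_2^{1-s})}{(m+s)(m+1-s)} .
\end{gather*}
The two pairs of variables are now separated, and each is integrated by
\begin{gather*}
\int_0^1dx\,x^m\int_0^\infty\frac{t^s\,dt}{(1+t)(t+x)}=\frac\pi{\sin\pi s}\,(H_{m+s}-H_m).
\end{gather*}
Introduce the average
\begin{gather*}
\E[f]=\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2f(s)}{\sin^2\pi s},
\end{gather*}
whose weight is positive, normalized and symmetric under $s\to1-s$. After symmetrization we find
\begin{equation}
\begin{gathered}
J=\frac12\sum_{m\ge0}\E\Big[\frac{D_m^2}{(m+s)(m+1-s)}\Big]=\sum_{m\ge0}\frac{T_m}{2m+1},\\
D_m=H_{m+s}+H_{m+1-s}-2H_m,\qquad T_m=\E\Big[\frac{D_m^2}{m+s}\Big].
\end{gathered}
\label{J2}
\end{equation}

The numbers $T_m$ can be found exactly, together with $R_m=\E[D_m/(m+s)]$. Shifting the contour gives $\E[f(s+1)]-\E[f(s)]=f'(1)$ for $f$ regular in the strip crossed. In particular $\E[(m+s)^{-k}]=k\bar\zeta_{k+1}$, where $\bar\zeta_k=\sum_{j>m}j^{-k}$. For fixed $m\ge1$ put
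\begin{gather*}
F_k(i,j)=\E\big[(H_\xi+H_{\xi'}-2H_m)^k/\xi\big],\qquad \xi=i+s,\quad \xi'=j+1-s .
\end{gather*}
The shift gives $F_k(m-1,m)=F_k(m,m-1)$ for $k=1,2$, because the combination of harmonic numbers has a double zero at $s=1$. From $H_{\xi'}-H_{\xi'-1}=1/\xi'$ and $\xi+\xi'=i+j+1$ we also have
\begin{align*}
F_1(i,j)-F_1(i,j-1)&=\E\Big[\frac1{\xi\xi'}\Big],\\
F_2(i,j)-F_2(i,j-1)&=\frac{2[F_1(i,j)+F_1(j,i)]}{i+j+1}-\E\Big[\frac1{\xi\xi'^2}\Big].
\end{align*}
We apply these relations at $(i,j)=(m,m)$ and $(m-1,m)$. In $F_k(m-1,m-1)$ the combination of harmonic numbers equals $D_{m-1}-2/m$. With $d_m=1/[m(2m+1)]$ the result is
\begin{equation}
\begin{aligned}
R_{m-1}-R_m&=d_m\bar\zeta_2+\frac3{2m^3},\\
T_{m-1}-T_m&=2d_mR_m+\Big(\frac2m-d_m\Big)\bar\zeta_3+\Big(\frac{d_m^2}2-2d_m\Big)\bar\zeta_2+\frac9{4m^4}.
\end{aligned}
\label{rec}
\end{equation}

For the initial values we close the contour to the right, where the sums of residues telescope:
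\begin{gather*}
R_0=\E\Big[\frac{H_s}{s(1-s)}\Big]=2\zeta_2-\zeta_3,\qquad \E\Big[\frac{H_s^2}{s(1-s)}\Big]=\zeta_2^2+2\zeta_2-4\zeta_3 .
\end{gather*}
The second average is the part of $T_0$ with $\rho>0$. The part with $\rho<0$ follows directly from (\ref{J1}) and equals $\int_0^1\mathrm{Li}_2(x)^2\,dx/x^2=4\zeta_2-2\zeta_3-\zeta_2^2$. Hence $T_0=6(\zeta_2-\zeta_3)$. By (\ref{rec}) the first six terms of $J$ are
\begin{gather*}
2.657263,\quad0.072024,\quad0.010788,\quad0.002969,\quad0.001118,\quad0.000510 .
\end{gather*}

To bound the remaining terms put $s=\frac12+it$. Then
\begin{gather*}
D_m=4\int_0^1\frac{x^{2\kappa}dx}{1+x}+\sum_{j\ge1}\frac{2t^2}{(\kappa+j)[(\kappa+j)^2+t^2]},\qquad\text{so that}\qquad
\frac1{m+1}\le D_m\le\frac1\kappa+\frac{t^2}{\kappa^2}.
\end{gather*}
Since $\E[t^2]=1/12$ and $\E[t^4]=7/240$, we obtain, using Jensen's inequality for the lower bound,
\begin{gather*}
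\frac1{2(m+1)^2(\kappa^2+1/12)}\le\frac{T_m}{2m+1}\le\frac1{2\kappa^4}\Big(1+\frac1{6\kappa}+\frac7{240\kappa^2}\Big).
\end{gather*}
The sum over $m\ge6$ therefore lies between $6.5\cdot10^{-4}$ and $8\cdot10^{-4}$, and
\begin{gather}
r_5=3\sum_{m\ge0}\frac{T_m}{2m+1}=8.2362\pm0.0003 .
\label{r5}
\end{gather}

\section{Quantum critical exponents to order $\varepsilon^3$}

Inserting the counterterms into (\ref{beta}) and (\ref{simple}), we obtain the renormalization group in the three-loop approximation:
\begin{equation}
\begin{gathered}
\beta(u)=u\left(-\varepsilon+Nu-\beta_2u^2+\beta_3u^3\right),\\
\eta=\tfrac12(n+2)\left(au^2+Nr_6u^3\right),\qquad \eta+\eta_\mu=(n+2)\left(u-3u^2+\chi u^3\right).
\end{gathered}
\label{RG}
\end{equation}
The coefficient $3$ in the last formula is $3A-a/2$, and
\begin{align*}
\beta_2&=2(5n+22)A-\tfrac12(n+2)a,\\
\beta_3&=(n+2)N\left(r_1+\tfrac12r_6\right)+P\left(r_2+\tfrac12r_3\right)+Q\,(r_2+4r_4)+2(5n+22)\,r_5,\\
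\chi&=(n+2)\left(r_1+\tfrac32r_3\right)+\tfrac12N\,(r_2+4r_4+r_6).
\end{align*}
Here $A=2-\pi^2/12$, $a=6-\pi^2/2$, and the $r_i$ are given by (\ref{r}) and (\ref{r5}). The stable fixed point is
\begin{gather*}
u_*=\frac\varepsilon N+\frac{\beta_2}{N^3}\,\varepsilon^2+\frac{2\beta_2^2-N\beta_3}{N^5}\,\varepsilon^3+O(\varepsilon^4).
\end{gather*}
Equation (\ref{exps}) then gives our main result, valid up to terms $O(\varepsilon^4)$:
\begin{align}
\frac1\nu&=2-(n+2)\left[\frac\varepsilon N+\frac{\beta_2-3N}{N^3}\,\varepsilon^2+\frac{2\beta_2^2-N\beta_3-6N\beta_2+N^2\chi}{N^5}\,\varepsilon^3\right],\label{nu}\\
2-z=\eta&=\frac{n+2}{2N^2}\left[a\,\varepsilon^2+\Big(r_6+\frac{2a\beta_2}{N^2}\Big)\varepsilon^3\right],\label{eta}\\
\Omega&=\varepsilon-\frac{\beta_2}{N^2}\,\varepsilon^2+\frac{2(N\beta_3-\beta_2^2)}{N^4}\,\varepsilon^3 .
\end{align}
In decimal form the coefficients of $\varepsilon^3$ in $1/\nu$ and $\eta$ are, respectively,
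\begin{gather*}
\frac{(n+2)(2.6053n^3+6.14n^2+519.2n+2021.4)}{(n+8)^5},\qquad \frac{(n+2)(-0.4273n^2+17.114n+80.761)}{2(n+8)^4}.
\end{gather*}
For the physical values of $n$ the series are given in the table:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\nu$ & $z$ & $z\nu$\\ \hline
1 & $\frac12+\frac1{12}\varepsilon+0.0499\varepsilon^2-0.0181\varepsilon^3$ & $2-0.0197\varepsilon^2-0.0223\varepsilon^3$ & $1+\frac16\varepsilon+0.0899\varepsilon^2-0.0489\varepsilon^3$\\
2 & $\frac12+\frac1{10}\varepsilon+0.0632\varepsilon^2-0.0098\varepsilon^3$ & $2-0.0213\varepsilon^2-0.0227\varepsilon^3$ & $1+\frac15\varepsilon+0.1158\varepsilon^2-0.0330\varepsilon^3$\\
3 & $\frac12+\frac5{44}\varepsilon+0.0742\varepsilon^2-0.0009\varepsilon^3$ & $2-0.0220\varepsilon^2-0.0219\varepsilon^3$ & $1+\frac5{22}\varepsilon+0.1373\varepsilon^2-0.0153\varepsilon^3$\\ \hline
\end{tabular}
\end{center}

The calculation passes the following checks.

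(i) At order $\varepsilon$, Eq.~(\ref{nu}) gives the value $\nu=0.6$ of Ref.~\cite{Vasin} for $n=\varepsilon=1$. At order $\varepsilon^2$, the coefficients in $\eta$ and $\nu$ are
\begin{gather*}
\frac{(n+2)(12-\pi^2)}{4N^2},\qquad \frac{(n+2)\left[n^2+(38-7\pi^2/6)n+132-19\pi^2/3\right]}{8N^3},
\end{gather*}
in agreement with Refs.~\cite{Pankov,SWT}.

(ii) The pole of $\av{G*\Pi}=\av{\ell_1\ell_{3-3\delta}}$ is $-a/8\delta$. It coincides with the pole of $C_S\av p$, which was found by differentiating a line. The two-loop self-energy therefore has no pole proportional to $|\omega|$, as stated in Refs.~\cite{Gamba,Pankov}. The logarithm in the relaxation time of Ref.~\cite{Vasin} was attributed to such a divergence. For $d<2$ it should be replaced by the power law (\ref{exps}).

(iii) Finiteness of the renormalization group functions fixes the double poles in terms of lower orders. It requires the terms proportional to $au^3/\delta^2$ in $\ln Z_v$, $\ln Z_\mu$ and $\ln Z$ to have the coefficients $(n+2)N/24$, $(n+2)^2/24$ and $-(n+2)N/24$. These are the values given by $C_1$ and $C_6$.

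(iv) For the classical model in $4-\varepsilon$ dimensions the functions $\ell_\lambda$ are constants. The same reduction gives $A=a=1$ and $(r_1,r_2,r_3,r_4,r_6)=(-\frac98,-1,1,2,-\frac14)$. The tetrahedron integrand is then $1/\det^2M$, and the substitution used for (\ref{J1}) gives $r_5=\sum_{m\ge0}4\bar\zeta_2/[(m+1)(2m+1)]=6\zeta_3$. With $2\eta$ in place of $\eta$ in (\ref{beta}), our weights reproduce the known three-loop functions \cite{KSF}.

We finally turn to $d=1$. This step is an extrapolation, and its error is not controlled. The terms of (\ref{nu}) decrease slowly at $\varepsilon=1$, but they are close to those of the classical model. The difference $1/\nu-1/\nu_{\rm cl}$ of the two series is
\begin{gather*}
-0.0267\varepsilon^2+0.0050\varepsilon^3,\qquad-0.0329\varepsilon^2+0.0018\varepsilon^3,\qquad-0.0375\varepsilon^2-0.0001\varepsilon^3
\end{gather*}
for $n=1,2,3$. We evaluate it at $\varepsilon=1$ and use the three-dimensional values $\nu_{\rm cl}=0.6301$, $0.6716$, $0.7112$ \cite{PV}. This gives
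\begin{gather*}
\nu\approx0.639\quad(n=1),\qquad \nu\approx0.686\quad(n=2),\qquad \nu\approx0.731\quad(n=3).
\end{gather*}
The three-loop term changes these numbers by about $0.002$ or less.

The first two estimates agree with the Monte Carlo values $0.638(3)$ \cite{Werner} and $0.689(6)$ \cite{SWT}. For $n=3$, Ref.~\cite{WW} reports $0.71(2)$ for a dimerized chain and $0.697(8)$ for the Haldane chain. The latter is about four standard errors below our estimate. For $\eta$ at $n=1$ the corresponding difference is $0.0012\varepsilon^2+0.0036\varepsilon^3$. Its terms do not decrease, so it gives only the rough value $z\approx1.96$, to be compared with $1.985(15)$ \cite{Werner}.

\section{Conclusions}

We have carried the renormalization of the Ohmic Ginzburg--Landau model to three loops. This gives the exponents of the correlation radius, of the relaxation time and of the leading correction to scaling to order $\varepsilon^3$ for all $n$, one order beyond Refs.~\cite{Pankov,SWT}. Five of the six new residues are found in closed form. The sixth is the series (\ref{r5}), whose terms are known exactly.

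For $n=1,2,3$ the new coefficient of $1/\nu$ is within about four percent of its classical counterpart. This suggests why the exponent $\nu$ of dissipative chains lies close to that of three-dimensional classical magnets, although the universality classes differ. The estimates for $d=1$ agree with simulations of the Ising and XY chains. The discrepancy for the Haldane chain remains unexplained.

\end{document}
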